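\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Od}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Rigidity of the graph homomorphism order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the homomorphism order of finite undirected graphs has no automorphism other than the identity. More generally, every isomorphism between two of its down-sets is the identity. Hence a graph is determined, up to homomorphic equivalence, by the abstract order of the graphs below it. This decides which intervals are isomorphic among all intervals that start at $K_2$.

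The main step recovers numbers of vertices from the order, by counting components of iterated exponential graphs.
\end{abstract}
\end{frontmatter}

\section{Introduction}

All graphs are finite, nonempty and undirected. We write $G\le H$ if there is a \emph{homomorphism} $G\to H$, that is, a map of vertices which preserves adjacency. Graphs with $G\le H\le G$ are \emph{equivalent}, and the smallest graph in an equivalence class is its \emph{core}. The classes of loopless graphs form the \emph{homomorphism order} $(\mathscr C,\le)$. It is a lattice, with the disjoint union as join and the direct product as meet. For basic facts see \cite{HN}.

The order contains every countable partial order \cite{Hed} and is dense above $K_2$ \cite{Wel}. Fiala, Hubi\v cka, Long and Ne\v set\v ril proved a common strengthening of these results.

\begin{thm}[\cite{FHLN}]\label{fractal}
If $G<H$ and $H$ is not bipartite, then $(\mathscr C,\le)$ embeds into the interval between $G$ and $H$.
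\end{thm}

Thus intervals cannot be told apart by their suborders. The same paper asks which intervals are \emph{isomorphic}, a question which it traces to Ne\v set\v ril and Tardif \cite{NT}. Our main result is the following.

\begin{thm}\label{main}
$(\mathscr C,\le)$ is rigid.

More precisely: every order isomorphism between two down-sets of $\mathscr C$ is the identity.
\end{thm}

\begin{cor}
For non-bipartite $G$ and $H$, the intervals $[K_2,G]$ and $[K_2,H]$ are isomorphic if and only if $G$ and $H$ are equivalent. None of these intervals has a nontrivial automorphism.
\end{cor}

For instance, the orders of $k$-colourable graphs are pairwise non-isomorphic, although for $k\ge3$ they all embed into each other. We do not settle the question for intervals with a non-bipartite lower end.

Automorphisms have been studied for the induced subgraph order and the embeddability order \cite{Wir,Kun}. There the size of a graph can be read from finite chains. In a dense order this is impossible, and most of our work goes into recovering size in another way.

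Call a graph \emph{odd} if it is connected and not bipartite; auxiliary graphs may have loops. For a loopless odd graph $B$, let $\Od(B)$ be the order of all odd graphs $X\le B$. Write $|X|$ for the number of vertices. For odd $W$ and $X$ put
\[
\sigma_W(X)=\min\{|Y|:\ Y\text{ odd},\ W\times X\le Y,\ W\times Y\le X\}.
\]
If $X$ is a core of girth greater than $2|W|$ and $W$ is loopless, then $\sigma_W(X)=|X|$ by Lemma~\ref{square} below.

\begin{thm}\label{size}
For every isomorphism $\varphi:\Od(B)\to\Od(B')$ there is $W\in\Od(B)$ such that $\sigma_W(X)\le|\varphi(X)|$ for all $X\in\Od(B)$.
\end{thm}

The proof uses the Sparse Incomparability Lemma \cite{NR}, a form of the indicator technique of Hedrl\'{\i}n and Pultr (see \cite{HN}), and the covering method of Wrochna \cite{Wro} and Tardif and Wrochna \cite{TW}. The use of growth rates to exclude isomorphisms has a precedent in logic, in the work of Shavrukov \cite{Sha}. Work that followed Theorem~\ref{fractal}, such as \cite{HNOS,FHL}, concerns embeddings, gaps and dualities.

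Section~\ref{s:prod} collects facts about homomorphisms from products. In Section~\ref{s:towers} we introduce towers, which are defined by the order alone, and bound their number from both sides. Section~\ref{s:size} derives Theorem~\ref{size} from these bounds, and Section~\ref{s:rigid} proves Theorem~\ref{main}.

\section{Homomorphisms from products}\label{s:prod}

\subsection{Exponential graphs and generic graphs}

Adjacency is denoted by $\sim$, and an \emph{arc} is an ordered pair of adjacent vertices. In an odd graph $H$ any two vertices are joined by walks of all lengths at least $2|H|$. The product of an odd graph and a connected graph with an edge is connected. A product of odd graphs is odd.

The vertices of the \emph{exponential graph} $K^G$ are all functions $V(G)\to V(K)$, and $f\sim g$ if $f(u)\sim g(v)$ for every arc $uv$. We identify homomorphisms $Z\times G\to K$ with homomorphisms $Z\to K^G$. In a core no neighbourhood $N(u)$ contains the neighbourhood of another vertex. Hence each automorphism of a core $G$ is by itself a component of $G^G$.

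If several members of $\Od(B)$ map into a connected graph $\K$, then $B\times\K$ is a member of $\Od(B)$ above all of them. This is how components are reflected in the order.

For odd $W$ and connected $K$ with an edge, let $K^W_0$ be the component of $K^W$ containing the constant functions. A homomorphism $W\times Z\to K$ is \emph{$W$-null} if it maps $Z$ into $K^W_0$. For connected $Z$ it suffices to check this at one vertex.

\begin{thm}[Sparse Incomparability Lemma \cite{NR}, see Theorem 3.12 of \cite{HN}]
Let $H$ be a loopless odd graph, $g$ an integer and $\mathcal F$ a finite family of graphs. There is an odd core $M\le H$ of girth greater than $g$ which maps to a member of $\mathcal F$ only if $H$ does.
\end{thm}

To get this form from the usual one, avoid the disjoint union of $K_2$ and the members of $\mathcal F$ that are not above $H$, and take the core of a suitable component. We call $M$ \emph{generic} for $\mathcal F$. Unless stated otherwise, $H$ is the top $B$ of the order under discussion.

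If $W\le B$ and $N^W\in\mathcal F$, then $M\times W\le N$ implies $W\le N$. Applying the theorem repeatedly, with growing girth and with the earlier choices added to $\mathcal F$, gives any number of pairwise incomparable generic graphs of distinct sizes.

\subsection{Links}

A \emph{link} of length $\ell$ of odd graphs $G$ and $H$ consists of their disjoint union and a path of length $\ell$ from a vertex of $G$ to a vertex of $H$. These two vertices are its \emph{ends}. If $G,H\le X$ with $X$ odd, and $\ell\ge2|X|$, then the link maps to $X$.

Let $K$ be such a link. Suppose that its ends lie on odd closed walks of length $t$ in $G$ and $H$, and that $\ell\ge s+t$. If $f$ maps an odd graph with at most $s$ vertices to $K$, then its image meets exactly one of $G$ and $H$, say $G$. We say that $f$ is \emph{on the side of} $G$. Folding the first $s$ edges of the path onto the first edge of the closed walk turns $f$ into a homomorphism to $G$, its \emph{folding}.

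\begin{lem}\label{fold}
The folding of a $W$-null homomorphism is $W$-null. If two homomorphisms $W\times Z_i\to K$ on the side of $G$ map $Z_1$ and $Z_2$ into one component of $K^W$, then their foldings map them into one component of $G^W$.
\end{lem}

\begin{proof}
The folding extends to a homomorphism $K\times K_2\to G$. Indeed, after $s$ steps let one copy of the path run around the odd closed walk while the other oscillates on an edge. They are then at adjacent vertices, and all the rest maps to that edge. We get a homomorphism $K^W\times K_2\to G^W$ which takes constants to constants. The product of an odd component with $K_2$ is connected, and both statements follow.
\end{proof}

\begin{lem}\label{blocks}
Take disjoint, pairwise incomparable odd cores. Add internally disjoint paths, each joining two different cores and longer than the number of vertices of every core. Then every homomorphism from one of the cores to the resulting graph is an automorphism of that core.
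\end{lem}

\begin{proof}
The image meets exactly one core and folds into it. By incomparability it is the same core, so the homomorphism is injective. The minimum degree is at least two, so the image contains no inner vertex of a path.
\end{proof}

\subsection{Targets without squares}

The next lemma is a variant of results in \cite{Wro,TW}. The use of medians in the universal cover comes from \cite{TW}.

\begin{lem}\label{square}
Let $Q$ be connected, loopless and without $4$-cycles. Let $W$ be odd, $H$ connected with an edge, and $f:W\times H\to Q$ a homomorphism. Suppose that $f$ is $W$-null, or that $W$ has an odd closed walk shorter than half the girth of $Q$. Then the component of $Q^H$ containing the functions $f(w,\cdot)$ contains a homomorphism $h:H\to Q$.

If moreover every vertex of $H$ has two neighbours with distinct images under $h$, then $f(w,\cdot)=h$ for all $w$.
\end{lem}

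\begin{proof}
Fix a shortest odd closed walk $(w_i)_{i\in\mathbb Z_g}$ in $W$. If $p\sim q$ in $Q^W$, then $p(w_i)$ and $p(w_{i+2})$ are equal or have a unique common neighbour. So $p$ alone determines a closed walk through $p(w_0),p(w_2),p(w_4),\dots$. The walks of $p$ and of $q$ both arise from $p(w_0)q(w_1)p(w_2)\dots$ by deleting backtracks. Hence contractibility of this walk depends only on the component of $p$, and under either hypothesis the walk of each $f(\cdot,v)$ is contractible.

Lift it to the universal cover of $Q$, which is a tree. We get a tuple $x(v)=(x_i)$ lying over $(f(w_i,v))$. Its mutual distances are even, and it is unique up to a deck transformation. For adjacent vertices of $H$ the lifts $x,y$ can be chosen with $x_i\sim y_{i\pm1}$ for all $i$.

For vertices $a,b,c$ of the tree at even mutual distances, let $m(a,b,c)$ be their median if it has even distance from $a$, and otherwise the neighbour of the median towards $a$. This is a majority operation, and it commutes with automorphisms. It also preserves adjacency. Indeed, the medians $\mu,\mu'$ of adjacent triples are equal or adjacent. If they are equal, exactly one is moved. If they are adjacent, neither or both are moved. In the latter case one of them moves to the other, since otherwise the edge $aa'$ would be $\mu\mu'$, contrary to parity.

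Consider the $g$-ary operations composed from $m$. Call $t,t'$ adjacent if $t(x)\sim t'(y)$ whenever $x_i\sim y_{i\pm1}$ for all $i$. Sending $t$ to the projection of $v\mapsto t(x(v))$ is a homomorphism to $Q^H$. The variables form an odd closed walk and are sent to the functions $f(w_i,\cdot)$. It remains to find a loop in their component.

Take three positions $a,b,c$ on an odd closed walk of length $n\ge3$. Any two are joined by a walk of length $n-2$. So $d=m(a,b,c)$ is joined by such a walk to $m(b,a,a)=a$, and likewise to $b$ and to $c$. Hence $d=m(d,d,d)$ is joined to $m(a,b,c)=d$ by a walk of length $n-2$. Repeating this gives a loop.

Under the last hypothesis, $h$ is its own only neighbour in $Q^H$.
\end{proof}

\subsection{Coloured graphs}

Fix a finite set of colours. Choose pairwise incomparable odd cores below $B$ of girth greater than $g\ge4$: a graph $\Gamma$, generic for any family we please, and a graph $M_c$ for each colour $c$. Join every vertex of $\Gamma$ to one fixed vertex of $M_c$ by a path, all paths having the same large length. Call the result $Q_c$. Let $Q$ be the union of the graphs $Q_c$ along $\Gamma$. Then $Q\le B$, and $Q$ has girth greater than $g$.

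Let $S$ be a graph with arbitrarily coloured vertices, and let $S_c$ be the subgraph induced by colour $c$. Denote by $[S]$ the subgraph of $Q\times S$ formed by the edges of $\Gamma\times S$ and of all $Q_c\times S_c$. If $S$ is odd, then $[S]\in\Od(B)$. A homomorphism $S\times W\to T$ preserving the colours of $S$ induces a homomorphism $[S]\times W\to[T]$. We need a converse.

\begin{lem}\label{colour}
Let $S$ be connected with a loop at every vertex. Let $W$ be odd, with an odd closed walk shorter than $g/2$. For every homomorphism $[S]\times W\to[T]$, its restriction to $\Gamma\times S\times W$, followed by the projection to $T$, preserves colours.
\end{lem}

\begin{proof}
By Lemma~\ref{blocks}, a homomorphism $h:Q_c\to Q$ maps $\Gamma$ and $M_c$ onto themselves. So it permutes the paths between them and is injective. If $s$ has colour $c$, then by Lemma~\ref{square} the induced map $Q_c\times\{s\}\times W\to Q$ equals such an $h$. Thus the image of $(\gamma,s,w)$ is incident with an edge lying over a path to $M_c$. This edge belongs to $Q_c\times T_c$.
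\end{proof}

\subsection{Models}

Let $V$ be odd. A \emph{$V$-map} $\nu$ from $X$ to $Y$ is a homomorphism $V\times X\to Y$, viewed as a family of functions $\nu_v$. We compose such maps separately for each $v$. A \emph{$V$-model} of an odd graph $X$ is a smallest odd graph $Y$ with $V$-maps $\iota:Y\to X$ and $\pi:X\to Y$. Its size is $\sigma_V(X)$. Note that $\sigma_W\le\sigma_V$ whenever $W\le V$.

If $V=V_1\times V_2$, we call a $V$-map \emph{null} if it is $V_2$-null. A \emph{null model} is defined as above, using null maps only. Ordinary homomorphisms are null, and so are compositions of null maps. For the latter, let $\mu:X\to Y$ be null. Then $(b,h)\mapsto\mu(b,\cdot,h(\cdot))$ maps the connected graph $V_1\times X^{V_2}_0$ homomorphically into $Y^{V_2}_0$.

\begin{lem}\label{model}
Let $V$ be an odd cycle and $Y$ a $V$-model of $X$. Then $Y$ is a core, and:
\begin{enumerate}
\item for every $V$-map $\nu:Y\to Y$, all functions $\nu_v$ equal one automorphism;
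\item if a component $\N$ of $X^X$ contains the functions of a $V$-map, then there is an automorphism $\alpha$ of $Y$ with $\pi_v\circ n\circ\iota_v=\alpha$ for all $v\in V$ and $n\in\N$.
\end{enumerate}
The same holds for null models and null maps when $V$ is a product of two odd cycles.
\end{lem}

\begin{proof}
Minimality shows that $Y$ is a core. The rotations of $V$ act transitively and preserve nullity. Consider the semigroup generated by the rotated copies of $\nu$, and let $r$ be the least size of an image $\mu_v(Y)$ in it. Composing all rotated copies of a member that attains $r$, we get a member $\mu$ for which every set $R_v=\mu_v(Y)$ has size $r$.

By minimality of $r$, each $\mu_v$ maps each $R_u$ bijectively onto $R_v$. For arcs $uu'$ and $vv'$, the pair $(\mu_v,\mu_{v'})$ is a bijective homomorphism from the bipartite graph between $R_u$ and $R_{u'}$ to that between $R_v$ and $R_{v'}$. There is also one in the other direction, so it is an isomorphism.

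Fix an arc $01$ of $V$, and consider the relation $\mu_v(x)\sim\mu_{v'}(y)$ on $R_0$. It says that $x\sim z$, where $z\in R_1$ is determined by $\mu_{v'}(z)=\mu_{v'}(y)$. So it depends only on $v'$. By symmetry it depends only on $v$. As $V$ is odd, it is the same for all arcs, and it defines a graph on $R_0$.

The functions $\mu_v|_{R_0}$ and $(\mu_v|_{R_0})^{-1}\mu_v$ are $V$-maps between this graph and $Y$. They are null if $\nu$ is; for the second one, check at a vertex of $R_0$. Hence $r=|Y|$.

Now each pair $(\nu_v,\nu_{v'})$ is an automorphism of $Y\times K_2$, so $N(\nu_v(y))=\nu_{v'}(N(y))$. Neighbourhoods in a core are distinct. Thus $\nu_v$ is constant along even walks of $V$, which proves 1.

For 2, the map $(v,n)\mapsto\pi_vn\iota_v$ is a homomorphism from the connected graph $V\times\N$ to $Y^Y$. By 1 its image contains an automorphism, which is a whole component.
\end{proof}

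\section{Towers}\label{s:towers}

The order does not distinguish a graph from its powers. It does detect the powers if we exponentiate repeatedly and pass to a component after each step.

Let $K,E_1,\dots,E_N\in\Od(B)$. A \emph{tower} over $K$ with exponents $E_1,\dots,E_N$ is a sequence $K=X_0,X_1,\dots,X_N$ in which $X_j$ is maximal in $\Od(B)$ subject to $X_j\times E_j\le X_{j-1}$. Towers are counted up to equivalence of their members. Their number is preserved by order isomorphisms.

Put $G_j=E_1\times\dots\times E_j$, where $G_0$ is a loop. The \emph{slices} of a function $f$ on $G_j$ are the functions $f(\cdot,e)$ on $G_{j-1}$.

\subsection{Counting towers}

Let $b(G)$ be the least number of sets of arcs of the form $A_1\times A_2$ that cover all arcs of $G$. Clearly $b(G\times H)\le b(G)b(H)$.

\begin{lem}\label{upper}
\begin{enumerate}
\item Every sequence $K=Z_0,\dots,Z_N$ in $\Od(B)$ with $Z_j\times E_j\le Z_{j-1}$ lies termwise below a tower.
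\item For every tower there are odd components $\K_j$ of $K^{G_j}$ such that $X_j$ is equivalent to $B\times\K_j$ and all slices of members of $\K_j$ belong to $\K_{j-1}$.
\item There are at most $4^{|K|b(E_1)\cdots b(E_N)}$ towers.
\end{enumerate}
\end{lem}

\begin{proof}
The maximal solutions $X$ of $X\times E_j\le X_{j-1}$ are the maximal graphs among the finitely many products of $B$ with an odd component of $X_{j-1}^{E_j}$. This gives 1.

For 2, the homomorphism $X_j\times E_j\to\K_{j-1}$ maps $X_j$ into a component $\K_j$ of $K^{G_j}$. Since $\K_j\times E_j$ is connected, all slices lie in $\K_{j-1}$. By maximality $X_j$ is equivalent to $B\times\K_j$.

In particular $\K_N$ determines the tower. For an arc $(f,g)$ of $K^{G_N}$, record the sets $f(A_1)$ and $g(A_2)$ for each member $A_1\times A_2$ of a smallest cover. If $(f,g)$ and $(f',g')$ have the same record, then $f\sim g'$. This proves 3.
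\end{proof}

The rest of the section proves a lower bound. The essential point is that $K$ does not depend on $r$.

\begin{prop}\label{lower}
Let $B$ be an odd cycle, and let $D=C_k$ with $k>2|B|$ odd. Let $D\le X\in\Od(B)$, and let $Y$ be a null model of $X$ for $V=B\times D$. Suppose that the $a$-th direct power $R$ of $Y$ has vertices $p_1,\dots,p_M,q_1,\dots,q_M$, where $M\ge2$, such that $p_s\sim q_t$ exactly when $s=t$.

Then there is $K\in\Od(B)$ such that for every $r\ge1$ there are at least $2^{M^r}$ towers over $K$ whose exponents are $D,D$, followed by $r$ repetitions of $X,\dots,X,D$, each with $a$ copies of $X$.
\end{prop}

\subsection{Tests}

Fix a connected graph $T$ with a loop, and an integer $\Delta$. \emph{Formulas} are built recursively in the form
\[
\psi=U\wedge\Diamond\psi_1\wedge\dots\wedge\Diamond\psi_d,\qquad U\subseteq V(T),\quad d\ge0.
\]
We call $d$ the \emph{width} of $\psi$. Let $\K$ be a set of functions $V(G)\to V(T)$. The formula $\psi$ \emph{holds at $x$ over $\K$} if $f(x)\in U$ for all $f\in\K$, and each $\psi_i$ holds over $\K$ at some neighbour of $x$. Formulas are closed under conjunction, which adds widths.

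A \emph{demand} is a list of at most $\Delta$ clauses $\psi\Rightarrow U$ in which all subformulas have width at most $\Delta$. The depth is not restricted. A homomorphism $f:G\to T$ \emph{satisfies} the demand if, for each clause, $f(x)\in U$ whenever $\psi$ holds at $x$ over $\{f\}$. A component $\K$ of $T^G$ \emph{satisfies} it if there is a homomorphism $\gamma\mapsto f_\gamma$ from $\Gamma$ to $\K$ such that, for each clause and each $\gamma$, we have $f_\gamma(x)\in U$ whenever $\psi$ holds at $x$ over $\K$. Here $\Gamma$ is given by the next lemma.

\begin{lem}\label{test}
Let $\mathcal F$ be a finite family and $k$ an odd integer. There are a graph $\Gamma$ generic for $\mathcal F$, a graph $K\in\Od(B)$ containing $\Gamma\times T$, and a homomorphism $K\to T$ extending the projection, with the following property. Every demand has a \emph{test} $Z\in\Od(B)$ such that for all odd $G\ge C_k$:
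\begin{enumerate}
\item if $f:G\to T$ satisfies the demand, then $Z$ maps into the component of $K^G$ containing the functions $x\mapsto(\gamma,f(x))$;
\item if $Z$ maps into a component of $K^G$, then the component of $T^G$ containing its projection satisfies the demand.
\end{enumerate}
\end{lem}

\begin{proof}
Merge the roots of the syntax trees of the formulas in the demand, and add all loops. Call this graph $S$. Colour each node by its depth modulo $3$, its index among its siblings, and its local data. The local data of a non-root node are its set $U$ and its width. Those of the root are, for each clause, its two subsets of $V(T)$ and the indices of its children. Altogether only finitely many colours are possible.

Define a coloured graph $T^+$. It contains $T$, in an extra colour. Its other vertices are quadruples $(t,c,\beta,J)$, where $t\in V(T)$, $c$ is the colour, $\beta\in\{0,1\}$, and $J$ is a set of indices. We require:
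\begin{itemize}
\item for a non-root colour, that $\beta=1$ if $t\in U$ and $J$ contains the indices of all children;
\item for a root colour, that $t$ lies in the conclusion of each clause whose formula allows $t$ and has all its children indexed in $J$.
\end{itemize}
Two vertices are adjacent if their first entries are, subject to one restriction. If one quadruple has $\beta=1$ and its depth is one more than that of the other, modulo $3$, then its index must lie in the set $J$ of the other. Put $K=[T^+]$ and $Z=[S]$, with girth greater than $2k$.

In case 1 define a colour-preserving homomorphism $S\times G\to T^+$. At $(s,x)$ let $t=f(x)$, let $\beta$ be the truth value at $x$ of the formula of $s$ (zero at the root), and let $J$ index the children whose formula holds at a neighbour of $x$. The resulting functions $G\to T^+$ are all adjacent to $f$, which proves 1.

In case 2, Lemma~\ref{colour} gives a colour-preserving homomorphism $\Gamma\times S\times G\to T^+$. By induction from the leaves, $\beta=1$ at $(\gamma,s,x)$ whenever the formula of the non-root node $s$ holds at $x$ over the component. The root then supplies the functions $f_\gamma$.
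\end{proof}

\subsection{Construction of many towers}

We now prove Proposition~\ref{lower}. The graph $T$ will have finitely many fields in which coordinates of $G_j$ can be written. The fields are reused on disjoint parts of $G_j$, called cells.

Identify the vertices of $D$ with $\mathbb Z_k$, and note that $k\ge7$. Fix an arc $01$ of $V$. This gives functions $\iota_0\sim\iota_1$ from $Y$ to $X$ and $\pi_0\sim\pi_1$ from $X$ to $Y$, which we apply to tuples coordinatewise. We treat $D$ as its own model, with identity maps.

\paragraph{Cells}
The vertices of $G_j$ are called \emph{points}. Their coordinates in $D$ are $d_1,\dots,d_{r+2}$, as far as these are present. For $2\le q\le r+1$, the $a$ coordinates between $d_q$ and $d_{q+1}$ form the \emph{block} $x_q$. If $q\ge2$ and $d_q$ is present, define the \emph{cell}
\[
\Omega_q=\{d_1=\dots=d_{q-1}=d_q-1\}.
\]
It induces an odd graph, and $D$ maps to it. The \emph{type} of a point of a cell is $d_1$. We have:

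\medskip\noindent
$(*)$ Different cells are disjoint and have no edges between them. If a point has neighbours of different types in $\Omega_q$ and $\Omega_{q'}$, then $q=q'$ and the point lies in $\Omega_q$.
\medskip

To see this for $q<q'$, compare the coordinates $d_q$. For adjacent points they would differ by $0$ or $2$. For two neighbours of different types they would differ by $1$ or $3$. Both are impossible in $C_k$. For $q=q'$ use uniqueness of common neighbours in $D$.

\paragraph{The graph $T$}
Let $L$ be the bipartite graph of triples $(\eps,A,\beta)$ with $\eps,\beta\in\{0,1\}$ and $\emptyset\ne A\subseteq V(R)$. We put $(0,A,\beta)\sim(1,A',\beta')$ if:
\begin{itemize}
\item each vertex of $A$ has a neighbour in $A'$ and conversely, as in the power construction of \cite{FV};
\item $\beta=\beta'$ in case $A\subseteq\{p_1,\dots,p_M\}$ and $A'\subseteq\{q_1,\dots,q_M\}$.
\end{itemize}
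For $s\in\{1,\dots,M\}^r$ write $p_s=(p_{s_i})_i$ and $q_s=(q_{s_i})_i$. Every $\chi:\{1,\dots,M\}^r\to\{0,1\}$ defines a homomorphism $h_\chi:K_2\times R^r\to L$ by
\[
h_\chi(\eps,y)=(\eps,\{y_1,\dots,y_r\},\beta),
\]
where $\beta=\chi(s)$ if $(\eps,y)$ is $(0,p_s)$ or $(1,q_s)$, and $\beta=0$ otherwise.

Write $H^\circ=H^{K_2}$. Its vertices are pairs, with entries numbered $0$ and $1$, and it is odd if $H$ is. The \emph{diagonal} pairs form a copy of $H$. An arc of $H$ is a loop of $H^\circ$; fix one and call it \emph{blank}.

Let $T_1$ consist of the graph
\[
D\times D^\circ\times(X^\circ)^a\times L^\circ
\]
of \emph{active} vertices, whose first coordinate is their \emph{type}, and a complete graph with loops on \emph{passive} vertices $\bar\imath$, $i\in\mathbb Z_k$. Join $\bar\imath$ to all active vertices of type $i$. A vertex adjacent to active vertices of types $i-1$ and $i+1$ is then active of type $i$. Put $T=D^\circ\times D^\circ\times T_1$.

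Each coordinate of $G_N$ has a \emph{field}, which is one of the factors above, and a \emph{region}. The fields of $d_1$ and $d_2$ are the first two factors of $T$, and their region consists of all points. The fields of $x_q$ and $d_{q+1}$ are the factors $(X^\circ)^a$ and $D^\circ$ of active vertices, and their region is $\Omega_q$.

We apply Lemma~\ref{test} with $\delta=k+|R|$ and $\Delta=2\delta+2k\,2^{|R|}$. The family $\mathcal F$ consists of the components of the graphs $(E^D_0)^E$ for $E\in\{D,X\}$. None of this depends on $r$.

\paragraph{The towers}
Given $\chi$, define $f_j:G_j\to T$ as follows. The points of cells are active, with their own types. Every other point is passive, with the type of its active neighbours if it has any. On the region of each present coordinate, its field holds its value as a diagonal pair. For $j=N$ the factor $L^\circ$ on $\Omega_{r+2}$ holds
\[
\bigl(h_\chi(0,\pi_0x),\,h_\chi(1,\pi_1x)\bigr),\qquad x=(x_2,\dots,x_{r+1}).
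\]
Everything else is blank. By $(*)$, each $f_j$ is a homomorphism.

The slices of $f_j$ lie in the component of $f_{j-1}$ in $T^{G_{j-1}}$. To check this, let $\tilde f:G_j\to T$ be obtained from $f_{j-1}$ by only filling in the field of the new coordinate on its region. A walk in $E_j^\circ$ from $(e,e)$ to blank joins $\tilde f(\cdot,e)$ to $f_{j-1}$.

If no new cell appears, we may take $f_j=\tilde f$. Otherwise change $\tilde f(\cdot,e+1)$ by giving the passive value $\overline{e-1}$ to every $x$ for which $(x,e+1)$ has a neighbour $(x',e)$ in the new cell. By $(*)$, such an $x$ lies in no old cell and has no neighbour of another type in an old cell. So the changed function is adjacent both to $\tilde f(\cdot,e)$ and to $f_j(\cdot,e)$.

Let $Z_j$ be the product of $B$ and the component of $K^{G_j}$ containing the functions $(\gamma,f_j)$. We have shown that $Z_j\times E_j\le Z_{j-1}$. By Lemmas \ref{upper} and~\ref{test} there is a tower such that

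\medskip\noindent
$(**)$ for every $j$, its $j$-th member is above the tests of all demands satisfied by $f_j$.
\medskip

It remains to prove that a tower with this property determines $\chi$.

\paragraph{Recovering the coordinates}
Fix components for the tower as in Lemma~\ref{upper}, and let $\K_j$ now denote the components of $T^{G_j}$ containing their projections. They are odd, slices of members of $\K_j$ lie in $\K_{j-1}$, and $\K_j$ satisfies all demands that $f_j$ does.

We prove the following by induction on $j$. Along the way we relabel the factors $D$ by automorphisms, which does not affect the properties just listed.
\begin{itemize}
\item[(A)] Every $f\in\K_j$ is active, with the correct type, on all cells.
\item[(B)] Each present coordinate has an automorphism $\alpha$ of its model, the identity in the case of $D$, with this property. If $f\in\K_j$, $\eps\in\{0,1\}$, and the coordinate equals $\iota_\eps\alpha^{-1}(y)$ at a point $x$ of its region, then entry $0$ of its field in $f(x)$ is mapped to $y$ by $\pi_\eps$.
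\end{itemize}

Suppose that (B) is known in $\K_j$ for an initial segment of the coordinates. A \emph{position} is a coordinate $d_q$ or a complete block in this segment. Its model is $D$ or $R$. In neither model does one neighbourhood contain another.

A \emph{box} $U$ assigns to every position $p$ a subset $U_p$ of its model. Put
\begin{align*}
U^+_\eps&=\{x:\ \pi_\eps(x_p)\in U_p\text{ for all }p\},\\
U^-_\eps&=\{x:\ x_p\in\iota_\eps\alpha^{-1}(U_p)\text{ whenever $U_p$ is a proper subset}\}.
\end{align*}

\begin{claim}\label{box}
For every box $U$ and $\eps\in\{0,1\}$ there is a formula $\psi(U,\eps)$ which holds over $\K_j$ at all points of $U^-_\eps$, and holds over $\{f_j\}$ only at points of $U^+_\eps$. Its width is at most $\delta$, and its subformulas have width at most $2\delta$.
\end{claim}

\begin{proof}
Let $y$ be a vertex of $D$ or of $R$. Define the box $U^y$ to have the complement of $N(y)$ at each position $p$ whose model contains $y$ and for which $y\notin U_p$, and the whole model at all other positions.

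Every point of $U^-_\eps$ has a neighbour in $(U^y)^-_{1-\eps}$, and its coordinates outside the proper positions of $U$ may be moved to arbitrary neighbours. A point with a neighbour in $(U^y)^+_{1-\eps}$ for every $y$ lies in $U^+_\eps$. So we may replace all formulas simultaneously by
\[
\bigwedge_y\Diamond\psi(U^y,1-\eps).\tag{1}
\]
This restores width $\delta$ after a conjunction. Proceeding along the positions, it therefore suffices to treat boxes that are proper at only one position $p$.

For $d_1$ and $d_2$ use the condition that $\pi_\eps$ maps entry $0$ of the field into $U_p$. For a position with region $\Omega_q$, use the same condition on its fields, in conjunction with the formula for the box $(d_1,\dots,d_q)=(0,\dots,0,1)$. Over $\{f_j\}$ this is as required. Over $\K_j$ it holds at those points of $U^-_\eps$ which have these values of $d_1,\dots,d_q$. Now apply (1) $k$ times. Any two vertices of $D$ are joined by a walk of length $k$, so the restriction disappears.
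\end{proof}

For the induction step, (A) and (B) pass from $\K_{j-1}$ to $\K_j$ for the old cells and coordinates, by taking slices. Let $E=E_j$, and let $\Omega\subseteq G_{j-1}$ be the region of the new coordinate. It is a union of at most $k$ boxes that involve only old coordinates in $D$. By Claim~\ref{box} we can demand in $\K_{j-1}$ that the new field be blank on $\Omega$, and in $\K_j$ that it be diagonal on $\Omega\times E$.

Fix a homomorphism $D\to\Omega$. Reading the two entries of the field along it gives a homomorphism $\K_{j-1}\times K_2\to E^D$. By the first demand its image contains a constant, so it lies in $E^D_0$. The second demand therefore gives a homomorphism $\Gamma\to(E^D_0)^E$. By genericity $B$ maps into the same component. This is a null $V$-map from $E$ to $E$. Let $\N$ be the component of $E^E$ containing its functions.

Reading an entry of the field as a function of the last coordinate is a homomorphism $\K_j\times\Omega\times K_2\to E^E$. Its domain is connected and its image meets $\N$, so the image lies in $\N$. If $E=X$, then (B) follows from Lemma~\ref{model}.

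If $E=D$, apply Lemma~\ref{square} first to the null factor $D$ and then to the factor $B$. It shows that the null map is the projection followed by an automorphism. So $\N$ consists of this automorphism, and we relabel to make it the identity. This proves (B).

If a new cell appears, we can now demand that it be active with the correct types. So some member of $\K_j$ has this property. Each point of type $i$ has neighbours of types $i-1$ and $i+1$ in the cell. Hence the property passes to adjacent functions, and (A) follows.

\paragraph{Recovering $\chi$}
Consider the factor $L^\circ$ on the cell $\Omega_{r+2}$. For $A\subseteq V(R)$ let $U(A)$ be the box with $A$ at every block. A single demand expresses the following for all $A$ and $\eps$: on $\Omega_{r+2}\cap U(A)^-_\eps$, entry $\eps$ has the form $(\eps,A',\beta)$ with $A'\subseteq A$.

This property passes to adjacent functions. Indeed, if $y\notin A$, then such a point has a neighbour at which the set in entry $1-\eps$ misses $N(y)$, so $y\notin A'$. Thus the property holds throughout $\K_N$.

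Given $s$, we can also demand that $\beta=\chi(s)$ in entry $0$ on $\Omega_{r+2}\cap\{p_s\}^-_0$, and in entry $1$ on $\Omega_{r+2}\cap\{q_s\}^-_1$. Each point of either set has a neighbour in the other. By the previous property and the definition of $L$, this too passes to adjacent functions.

So $\chi(s)$ can be read from any member of $\K_N$. The relabellings and the automorphisms $\alpha$ depend only on the components $\K_j$. Hence no tower satisfies $(**)$ for two different functions $\chi$, and Proposition~\ref{lower} is proved.\qed

\section{Isomorphisms and the number of vertices}\label{s:size}

Fix an isomorphism $\varphi:\Od(B)\to\Od(B')$. From now on $X'$ denotes any odd graph representing $\varphi(X)$. Products are meets, so $\varphi$ preserves them.

\subsection{Null homomorphisms}

\begin{lem}\label{null}
Let $W,X,Y\in\Od(B)$. There is a $W$-null homomorphism $W\times Y\to X$ if and only if there is a $W'$-null homomorphism $W'\times Y'\to X'$.
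\end{lem}

\begin{proof}
By symmetry, assume the latter. Choose $N$ generic for $(X^W_0)^Y$, with girth greater than $|W|$, so that $W\not\le N$. Choose $F$ generic for $N^W$, with girth greater than $2|W\times N\times Y|$. Let $K$ be a sufficiently long link of $N\times X$ and $F$.

Both $F'$ and $N'\times Y'$ map into $(K')^{W'}_0$. Hence there is $Z\in\Od(B)$ above $F$ and $N\times Y$ with a homomorphism $W\times Z\to K$.

Its restriction to $W\times F$ is on the side of $F$, because $W\times F\not\le N$. Apply Lemma~\ref{square}, the target being $F$ together with the path. The restriction does not depend on $W$, so the whole homomorphism is $W$-null.

By the girth of $F$, the restriction to $W\times N\times Y$ is on the side of $N\times X$. Lemma~\ref{fold} gives $N\times Y\le X^W_0$, and genericity gives $Y\le X^W_0$.
\end{proof}

\subsection{Labelled copies of a graph}

Let $L$ be an odd graph with subsets $L_0=V(L),L_1,\dots,L_m$. Define $T(L)$ on $V(L)\times\{*,0,\dots,m\}$. For $x\sim y$, join $(x,i)$ and $(y,j)$ if $i=j$, or if $i$ and $j$ are consecutive integers, or if $i=*$ and $x\in L_j$. Use five colours: one for $i=*$, one for $i=0$, and one for each residue modulo $3$ of $i\ge1$.

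Let $C\in\Od(B)$ and let $s:C\to L$ be a homomorphism. Take the path $0,\dots,m$ and a vertex $*$ adjacent to each $j$ for which $L_j$ contains the image of $s$. Add all loops and colour the vertices in the same way. Call this graph $S_s$, and put $Z_s=[S_s]$. Then $\Gamma\le Z_s$, $|Z_s|=O(m)$, and the map $(i,c)\mapsto(s(c),i)$ shows that $Z_s\times C\le[T(L)]$.

Conversely, consider a homomorphism $W\times Z_s\times C\to[T(L)]$, where the girth in the construction is large compared with $W\times C$. By Lemma~\ref{colour} it preserves colours. By induction it then preserves the positions $0,1,\dots,m$. Restricting it to $*$ and projecting to $L$, we get:

\medskip\noindent
$(\dagger)$ a homomorphism $\Gamma\times W\to L^C$ such that each of its values has its image in every set $L_j$ that contains the image of $s$.
\medskip

\subsection{A polynomial bound}

Say that $\varphi$ has \emph{exponent} $p$ if for every odd $k\ge3$ there are $W\in\Od(B)$ and $c$ such that
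\[
\sigma_W(C)\le c\,|C'|^p\qquad\text{whenever }C'\not\le C_k.
\]

\begin{prop}\label{poly}
Every isomorphism has exponent $2$.
\end{prop}

\begin{proof}
Choose an odd cycle $B_1'\le B'$. We may enlarge $k$ so that $k>2|B_1'|$. Replacing $C'$ by $B_1'\times C'$ multiplies its size by a constant and does not change $\sigma_W(C)$ for $W\le B_1$. It preserves $C'\not\le C_k$, by Lemma~\ref{square}. So after restricting $\varphi$ we may assume that $B'$ is an odd cycle.

Put $D=C_k$ and $W_0=\varphi^{-1}(D)$, and let $W\le W_0$ be an odd cycle. Given $C\not\le W_0$, let $Y$ be its $W$-model. We may assume that $Y$ is not a loop, so it has at least $|Y|\ge3$ edges. An arc $01$ of $W$ gives functions $\iota_0,\iota_1,\pi_0,\pi_1$.

For $n\ge2$ let $L$ consist of the triples $(u,\lambda_0,\lambda_1)$, where $u\in V(C)$ and $\lambda_\eps$ labels the edges of $Y$ at $\pi_\eps(u)$ by $1,\dots,n$. Join $(u,\lambda_0,\lambda_1)$ and $(v,\kappa_0,\kappa_1)$ if $u\sim v$ and, for both $\eps$, the labellings $\lambda_\eps$ and $\kappa_{1-\eps}$ agree on the edge $\pi_\eps(u)\pi_{1-\eps}(v)$. Then $b(L)=O(n^2)$.

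Each labelling $s$ of all edges of $Y$ defines a homomorphism $C\to L$, which we also call $s$. More generally, a pair of labellings defines a homomorphism $C\times K_2\to L$. Changing one label in one of them leaves the image of some vertex unchanged, because $\pi_0$ and $\pi_1$ are onto. So all these images lie in one component of $L$, and we discard the others.

For each edge $e$ of $Y$, each binary digit and each value of that digit, take a set $L_j$. It consists of the vertices at which $\lambda_0(e)$ is undefined or has this value of the digit. Thus $m=O(\log n)$.

Choose $\Gamma$ of large girth, independently of $n$, generic for $W_0^C$ and for the graphs $\N^W$ where $\N$ is a component of $C^C$. Let $E$ be a link of $[T(L)]$ and $W_0$ with one end in an image of $\Gamma\times C$. Length $O(\log n)$ suffices to have $E\le B$ and to fold homomorphisms from all graphs $W_0\times Z_s\times C$. Then
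\[
b(E)=O(n^2\log n),\qquad W_0\le E,\qquad Z_s\times C\le E.
\]

\begin{claim}\label{separate}
If $Z\in\Od(B)$ is above $Z_s$ and $Z_t$, and there is a $W_0$-null homomorphism $W_0\times Z\times C\to E$, then $s=t$.
\end{claim}

Suppose that the restriction to $W_0\times Z_s\times C$ were on the side of $W_0$. Lemmas \ref{fold}, \ref{null} and~\ref{square} would give $Z_s'\times C'\le D$. Then $\Gamma\times C\le W_0$, and so $C\le W_0$, which is false. The same holds for $t$.

By Lemma~\ref{fold}, the two homomorphisms given by $(\dagger)$ map $\Gamma\times W_0$ into one odd component $\K$ of $L^C$. Its projection lies in a component $\N$ of $C^C$ with $\Gamma\times W\le\N$, hence with $W\le\N$. Let $\alpha$ be given by Lemma~\ref{model}.

Fix an arc $yz$ of $Y$ and put $e=\alpha(y)\alpha(z)$. If $g\sim h$ in $\K$, then the label $\lambda_0(e)$ of $g(\iota_0y)$ equals the label $\lambda_1(e)$ of $h(\iota_1z)$. So the first label is constant along even walks, and thus on all of $\K$. By $(\dagger)$ it equals both $s(e)$ and $t(e)$. This proves the claim.

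Now let $V=B'\times D$, and let $Y^*$ be a null model of $E'$, with null maps $\iota^*$ and $\pi^*$. Compose a homomorphism $Z_s'\times C'\to E'$ with $\pi^*$. This maps $Z_s'$ into a component of $(Y^*)^{V\times C'}$.

These components are distinct for distinct $s$. Otherwise some $Z'\in\Od(B')$ above $Z_s'$ and $Z_t'$ has a homomorphism $V\times Z'\times C'\to Y^*$ extending both maps. Its composition with $\iota^*$ is $D$-null on $Z_s'$, hence everywhere. As $Z'\le B'$, this contradicts Lemma~\ref{null} and Claim~\ref{separate}.

Choose an arc $(f_s,g_s)$ in each of these $M\ge n^{|Y|}$ components. Let $a\le4k|B'||C'|^2$ be the number of arcs $uv$ of $V\times C'$. The tuples $p_s=(f_s(u))_{uv}$ and $q_t=(g_t(v))_{uv}$ are adjacent in the $a$-th power of $Y^*$ exactly when $f_s\sim g_t$, that is, when $s=t$.

Apply Proposition~\ref{lower} to $E'$, obtaining a graph $K'$, and count the corresponding towers in $\Od(B)$ by Lemma~\ref{upper}:
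\[
2^{M^r}\le4^{|K|\,b(W_0)^{r+2}\,b(E)^{ar}}\qquad\text{for all }r.
\]
Letting $r\to\infty$ gives $n^{|Y|}\le b(W_0)\,b(E)^a$. Letting $n\to\infty$ gives $\sigma_W(C)=|Y|\le2a$.
\end{proof}

\subsection{The exact bound}

\begin{lem}\label{boot}
If $\varphi$ and $\varphi^{-1}$ have exponent $p$, then there is $W\in\Od(B)$ with $\sigma_W(C)\le p^2|C'|$ for all $C\in\Od(B)$.
\end{lem}

\begin{proof}
Take an odd $k_1>|B|$, and let $W_1'$ be given by the exponent of $\varphi^{-1}$ for $k_1$. Take an odd $k_2>|W_1'|+|B'|$, and let $W_2$ be given by the exponent of $\varphi$ for $k_2$. Let $W\le W_1\times W_2$ be an odd cycle.

Given $C$ and $n$, let $L$ be the product of $C$ and the complete graph with loops on $\{1,\dots,n\}$. For each $v\in V(C)$, each binary digit and each value of that digit, take a set $L_j$. It consists of the pairs $(u,i)$ such that $u\ne v$ or $i$ has this value of the digit. Every labelling $s:V(C)\to\{1,\dots,n\}$ is a homomorphism $C\to L$. These are pairwise adjacent in $L^C$. So there is one $Z\in\Od(B)$ above all $Z_s$ with $Z\times C\le[T(L)]$.

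Here $\Gamma$ has large girth and is generic for $\varphi^{-1}(C_{k_2})^{W_1}$ and for the graphs $\N^W$, where $\N$ is a component of $C^C$. Choose $N\in\Od(B)$ with $N\not\le C_{k_1}$ and with girth greater than $|W\times\Gamma\times C|$. Let $X$ be a link of $[T(L)]$ and $N$ of length $O(\log n)$, chosen as in the previous proof. Then $|X|=O(n\log n)$ and $X\not\le C_{k_1}$.

So $X'$ has a $W_1'$-model $Y_1$ with at most $n^{p+o(1)}$ vertices. The graph $W_1'\times Z'$ maps into a component $\K$ of $Y_1^{C'}$. Put $U'=W_1'\times\K$. Then
\[
|U'|\le n^{p|C'|+o(1)},\qquad W_1\times Z\le U,\qquad U\times C\le X.
\]
Since $W_1\times\Gamma\le U$, genericity gives $U'\not\le C_{k_2}$. Hence $U$ has a $W$-model $Y_2$ with at most $n^{p^2|C'|+o(1)}$ vertices.

We get $W$-maps $Z\to Y_2$ and $Y_2\times C\to X$. For each $s$ they compose to a homomorphism $W\times Z_s\times C\to X$, which is on the side of $[T(L)]$ by the girth of $N$. Fold it, and evaluate the map $(\dagger)$ at a fixed vertex of $\Gamma\times W$. The resulting function $h_s:V(C)\to V(L)$ is determined by a single vertex of $Y_2$.

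By genericity its projection to $C$ lies in a component of $C^C$ to which $W$ maps. By Lemma~\ref{model} this projection takes at least $\sigma_W(C)$ values $v$. By $(\dagger)$, $h_s$ determines $s(v)$ for each of them. So one vertex of $Y_2$ serves at most $n^{|C|-\sigma_W(C)}$ labellings, and $|Y_2|\ge n^{\sigma_W(C)}$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}]
By Proposition~\ref{poly} and Lemma~\ref{boot}, both $\varphi$ and $\varphi^{-1}$ have exponent $1$. Apply Lemma~\ref{boot} once more.
\end{proof}

\section{Rigidity}\label{s:rigid}

We now use sizes to recognize links, and recover a graph from the order of its links.

Fix an odd graph $W$, and write $X\lesssim Y$ for $W\times X\le Y$. Call a loopless odd core $C$ \emph{firm} if for every $W$-map $C\to C$ all its functions equal one automorphism. A firm graph is its own $W$-model. For a vertex $x$ of the Cartesian product $C\mathbin\square F$, let $\Lambda(x,\ell)$ be the link of $C$ and $F$ with pair of ends $x$ and length $\ell$.

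\begin{lem}\label{links}
Let $C$ and $F$ be firm and incomparable under $\lesssim$. Let $\Lambda=\Lambda(x,\ell)$ with $\ell$ sufficiently large.
\begin{enumerate}
\item Let $Y$ be odd with $C,F\lesssim Y\lesssim\Lambda$. Let $T,U\subseteq Y$ be images of $W$-maps from $C$ and $F$, and put $j=|T|+|U|-|C|-|F|$. Then $T$ and $U$ have distance at least $\ell$. If $j<\min(|C|,|F|)$, then some link $\Lambda_1\lesssim Y$ has $|\Lambda_1|\le|Y|$. This applies whenever $|Y|\le|\Lambda|+1$.
\item If $\Lambda(y,\ell_1)\lesssim\Lambda$, then $\ell_1\ge\ell$. Up to automorphisms of $C$ and $F$, the relation holds with $\ell_1=\ell$ exactly when $y=x$, and with $\ell_1=\ell+1$ exactly when $y\sim x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u:C\to Y$ and $\rho:Y\to\Lambda$ be $W$-maps. The homomorphism $(v,w,c)\mapsto\rho_vu_w(c)$ from $W\times W\times C$ is on the side of $C$, as we see by taking $v=w$. By firmness and connectivity of $W\times W$, its folding equals $\alpha(c)$ for an automorphism $\alpha$.

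It uses no inner vertex of the path. Otherwise a triple mapped farthest from $C$ would have all its neighbours mapped to one vertex, whereas their foldings differ. The same holds for $F$. So $\rho$ maps $W\times T$ into $C$ and $W\times U$ into $F$, and the distance $m$ of $T$ and $U$ is at least $\ell$. Taking $Y$ to be a link and following its path proves 2.

We also see that the sets $u(W\times\{c\})$ are pairwise disjoint. At most $|T|-|C|$ of them are not singletons. If $j<|C|$, then every vertex of $T$ is therefore within distance $|T|-|C|$ of a singleton, and similarly for $U$. So two singletons, one for $C$ and one for $F$, are joined by a walk of length at most $m+j$. This gives a link $\Lambda_1\lesssim Y$ with
\[
|\Lambda_1|\le|C|+|F|+j+m-1\le|Y|.
\]
The last inequality holds for every $j$. So $|Y|\le|\Lambda|+1$ implies $j\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
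An isomorphism between down-sets fixes $K_1$ and $K_2$ and preserves joins. The join-irreducible elements are the classes of connected graphs, and every graph is the join of its components. By symmetry, it suffices to show that an isomorphism $\varphi:\Od(B)\to\Od(B')$ forces $B'\le B$. Suppose that $B'\not\le B$.

Choose $W$ so that Theorem~\ref{size} holds for $\varphi$ with $W$ and for $\varphi^{-1}$ with $W'$. Lowering $W$, we may take $W'$ to be an odd cycle. The relation $\lesssim$, models and firmness refer to $W$ on one side and to $W'$ on the other. Thus $\varphi$ preserves $\lesssim$. Let $g=2|W|+2|W'|$. By Lemma~\ref{square}, $X\lesssim H$ implies $X\le H$ if $H$ has girth greater than $g$.

\paragraph{Two asymmetric graphs}
Choose $Q'\in\Od(B')$ of girth greater than $g$ with $Q'\not\le B$. Then $Q\not\le A$, where $A=\varphi^{-1}(B\times B')$. Choose pairwise incomparable odd cores $N_1,\dots,N_4\le Q$, of distinct sizes and girth greater than $g$, none of which maps to $A$.

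Form $M_i$ by joining $N_i$ to each of the other three cores by a path, all paths having the same large length. By Lemma~\ref{blocks}, $M_1,\dots,M_4$ are pairwise incomparable cores. They have the same number $n$ of vertices. Number the vertices of each by $1,\dots,n$.

Form $C$ from $M_1$ and $M_2$ by joining vertex $i$ of $M_1$ to vertex $j$ of $M_2$ by a path of length $h$ whenever $i\le j$. Form $F$ from $M_3$ and $M_4$ in the same way. For large $h$, these graphs lie below $Q$ and have girth greater than $g$. By Lemmas \ref{blocks} and~\ref{square} they are firm, and $M_1\not\lesssim F$ and $M_3\not\lesssim C$.

The only automorphism of $C\times K_2$ preserving the two sides is the identity. Indeed, it permutes the lifts of the paths of length $h$. It cannot exchange $M_1\times K_2$ and $M_2\times K_2$, whose central parts have different sizes. The number of paths at a vertex determines the number of that vertex. The same holds for $F\times K_2$.

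Fix a link $\Lambda_0\le Q$ of $C$ and $F$ which is long enough for Lemma~\ref{links}. Every odd $X\lesssim\Lambda_0$ lies below $\Lambda_0$, and so do its models. The models of $X'$ lie below $Q'$. Applying Theorem~\ref{size} to these models shows that $X$ and $X'$ have models of the same size.

Let $C^*$ and $F^*$ be models of $C'$ and $F'$. They are firm by Lemma~\ref{model}, and $|C^*|=|F^*|=|C|=|F|$. Also $C^*\le C'$, since $\varphi^{-1}(C^*)\lesssim C$, and likewise $F^*\le F'$. Write $\Lambda^*(x,\ell)$ for their links. For large $\ell$ these lie below $\Lambda_0'$.

\paragraph{Links correspond to links}
We show that if $h$ is large enough, then for all large $\ell$ each $\Lambda^*=\Lambda^*(x,\ell)$ is $\lesssim$-equivalent to the image of a link of $C$ and $F$ of length $\ell$.

Let $Y$ be a model of $\varphi^{-1}(\Lambda^*)$. Then $|Y|\le|\Lambda^*|$ and $C,F\lesssim Y\lesssim\Lambda_0$. Take $T,U,j$ as in Lemma~\ref{links}. Let $T_0\subseteq T$ and $U_0\subseteq U$ be the images of $W\times M_1$ and $W\times M_3$, and let $m_0$ be their distance. Together with a shortest path they form an odd graph $Y_0$.

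A model $Y_1$ of $Y_0'$ has at most $m_0+2n|W|$ vertices, and $M_1',M_3'\lesssim Y_1\lesssim\Lambda^*$. Let $T_1,U_1\subseteq Y_1$ be images of $W'\times M_1'$ and $W'\times M_3'$. Their sizes are bounded independently of $h$ and $\ell$. A $W'$-map $Y_1\to\Lambda^*$ takes $W'\times T_1$ to the side of $C^*$ and $W'\times U_1$ to the side of $F^*$. Hence $m_0\ge\ell-c$, where $c$ does not depend on $h$ or $\ell$.

Every vertex of $T$ is within distance $h$ of $T_0$, and similarly for $U$. So $T$ and $U$ have distance at least $\ell-c-2h$. From $|Y|\le|\Lambda^*|$ we get $j\le c+2h$. This is less than $|C|$ for large $h$, since $|C|\ge(h-1)n(n+1)/2$. Fix such an $h$.

Lemma~\ref{links} now gives a link $\Lambda\lesssim Y$ with $|\Lambda|\le|\Lambda^*|$. Applied to a model of $\Lambda'$, it gives a link $\Lambda_1^*$ with
\[
\Lambda_1^*\lesssim\Lambda'\lesssim\Lambda^*,\qquad|\Lambda_1^*|\le|\Lambda|\le|\Lambda^*|.
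\]
By part 2 of the lemma, $\Lambda_1^*$ is isomorphic to $\Lambda^*$. So $\Lambda$ is as required.

\paragraph{Recovering the edges}
As $C$ and $F$ have no nontrivial automorphisms, the pair of ends of $\Lambda$ is unique. Call it $p_\ell(x)$. We claim that $p_{\ell+1}$ maps the neighbourhood of $x$ in $C^*\mathbin\square F^*$ onto the neighbourhood of $p_\ell(x)$ in $C\mathbin\square F$.

It maps into it by part 2 of Lemma~\ref{links}. Conversely, let $z\sim p_\ell(x)$. Part 1 gives a link with
\[
\Lambda^*(y,\ell_1)\lesssim\Lambda(z,\ell+1)'\lesssim\Lambda^*(x,\ell),\qquad\ell\le\ell_1\le\ell+1.
\]
Then $\Lambda(p_{\ell_1}(y),\ell_1)\lesssim\Lambda(z,\ell+1)$. So $\ell_1=\ell+1$ and $p_{\ell+1}(y)=z$. After applying automorphisms, $y\sim x$.

Since $C\mathbin\square F$ is odd, $p_\ell$ is onto for all large $\ell$, and hence bijective. Thus $p_\ell$ and $p_{\ell+1}$ together form an isomorphism
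\[
(C^*\mathbin\square F^*)\times K_2\longrightarrow(C\mathbin\square F)\times K_2.
\]
On the left, any two incident edges coming from different Cartesian factors lie on a $4$-cycle. On the right, only such pairs do. So at each vertex the isomorphism preserves the division of the edges between the factors. It therefore maps a layer $C^*\times K_2$ onto a layer $C\times K_2$ or $F\times K_2$.

Each of the latter two graphs has just one automorphism exchanging its sides. Taking quotients, we see that $C^*$ is isomorphic to $C$ or to $F$. In particular $C^*\le B$, and $C^*$ has girth greater than $g$. From $C'\lesssim C^*$ we get $C'\le B$. So $N_1\le C\le A$, a contradiction.
\end{proof}

\section{Concluding remarks}

\noindent
{\bf 1.} Theorem~\ref{main} limits the self-similarity of Theorem~\ref{fractal}. The order has a copy of itself in every interval above $K_2$, but no proper copy is a down-set.

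\noindent
{\bf 2.} For a non-bipartite graph $A$, the interval $[A,B]$ is determined by the set of connected graphs that map to $B$ but not to $A$. We conjecture that two such intervals are isomorphic only if these sets coincide. Our proof does not cover this case. It uses long odd cycles, in Lemma~\ref{model} and as exponents of towers, and these lie below $A$.

\noindent
{\bf 3.} The homomorphism order of directed graphs is not rigid, because reversing all arcs is an automorphism. It is natural to ask whether this is the only nontrivial one.

\begin{thebibliography}{99}
\bibitem{FV} T.~Feder, M.~Y.~Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, SIAM J. Comput. 28 (1998) 57--104.
\bibitem{FHL} J.~Fiala, J.~Hubi\v cka, Y.~Long, Constrained homomorphism orders, arXiv:2606.09231.
\bibitem{FHLN} J.~Fiala, J.~Hubi\v cka, Y.~Long, J.~Ne\v set\v ril, Fractal property of the graph homomorphism order, European J. Combin. 66 (2017) 101--109; arXiv:1606.07881.
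\bibitem{Hed} Z.~Hedrl\'{\i}n, On universal partly ordered sets and classes, J. Algebra 11 (1969) 503--509.
\bibitem{HN} P.~Hell, J.~Ne\v set\v ril, Graphs and Homomorphisms, Oxford University Press, 2004.
\bibitem{HNOS} J.~Hubi\v cka, J.~Ne\v set\v ril, P.~Oviedo, O.~Serra, On the homomorphism order of oriented paths and trees, arXiv:2201.09365.
\bibitem{Kun} \'A.~Kunos, Definability in the embeddability ordering of finite directed graphs, Order 32 (2015) 117--133.
\bibitem{NR} J.~Ne\v set\v ril, V.~R\"odl, Chromatically optimal rigid graphs, J. Combin. Theory Ser. B 46 (1989) 133--141.
\bibitem{NT} J.~Ne\v set\v ril, C.~Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), J. Combin. Theory Ser. B 80 (2000) 80--97.
\bibitem{Sha} V.~Yu.~Shavrukov, A note on the diagonalizable algebras of PA and ZF, Ann. Pure Appl. Logic 61 (1993) 161--173.
\bibitem{TW} C.~Tardif, M.~Wrochna, Hedetniemi's conjecture and strongly multiplicative graphs, arXiv:1808.04778.
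\bibitem{Wel} E.~Welzl, Color-families are dense, Theoret. Comput. Sci. 17 (1982) 29--41.
\bibitem{Wir} A.~Wires, Definability in the substructure ordering of simple graphs, Ann. Comb. 20 (2016) 139--176.
\bibitem{Wro} M.~Wrochna, Square-free graphs are multiplicative, J. Combin. Theory Ser. B 122 (2017) 479--507; arXiv:1601.04551.
\end{thebibliography}
\end{document}
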